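\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Computing the effect of strong stirring]{Computing the effect of strong stirring -- On the undecidability of maximal diffusion enhancement and linear front speed-up}
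\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper settles the algorithmic form of a basic problem in the theory of advection and diffusion. The problem is to tell from a periodic incompressible velocity field whether it enhances transport at the largest possible rate, and to compute that rate.

Let $\T=\R/2\pi\Z$. Tori carry normalised measure, and $\|\cdot\|$ is the $L^2$ norm. A \emph{flow} is a smooth, divergence-free, mean-zero vector field $v$ on $\T^d$. Let $D(A)$ be the effective diffusivity, in the first coordinate direction, of
\[
\partial_tu+Av\cdot\nabla u=\Delta u .
\]
Let $c^*(A)$ be the minimal front speed in that direction when the KPP reaction $u(1-u)$ is added on the right. Write $\mathcal I=\{w\in H^1(\T^d;\R):v\cdot\nabla w=0\}$ for the space of \emph{first integrals}. By Zlato\v s \cite[Theorems 1.1 and 1.2]{Z},
\begin{align}
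\cD(v)&:=\lim_{A\to\infty}\frac{D(A)}{A^2}=\sup\Big\{\Big(\int v_1w\Big)^2:w\in\mathcal I,\ \|\nabla w\|\le1\Big\},\label{D}\\
\cS(v)&:=\lim_{A\to\infty}\frac{c^*(A)}{A}=\sup\Big\{\int v_1w^2:w\in\mathcal I,\ \|\nabla w\|\le\|w\|=1\Big\}.\label{S}
\end{align}
The two limits are both zero or both positive \cite[Remark 3 after Theorem 1.1]{Z}. In the second case we call $v$ \emph{maximal}.

In the plane, maximal flows can be recognised from their streamlines \cite{EK1}. El Smaily and Kirsch \cite{EK2} took up the search for a criterion in dimension three and higher, where first integrals are much less understood. Lyu, Wang, Xin and Zhang \cite{LWXZ} describe the behaviour of $c^*(A)$ for strong three-dimensional chaotic flows as open. We prove that no general effective criterion exists, and we determine the exact difficulty of the problem.

\begin{description}
\item[\it Flows given by finite formulas] In dimension $d\ge10$, maximality is undecidable for trigonometric polynomials with rational coefficients. For one such flow, $\cD(v)$ is a non-computable real number.

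\item[\it The number of limits] A numerical experiment raises the amplitude and the resolution together, and revises its verdict as it goes. No such procedure is eventually correct for all of these flows, even without a stopping rule. Two successive limits are necessary and sufficient.

\item[\it Three dimensions] For smooth flows read through their Fourier coefficients, two limits are needed already when $d=3$, in every model of computation.
\end{description}

\section{The main results}

We consider two classes of input.
\begin{itemize}
\item $\Omega^\Q_d$ consists of the flows on $\T^d$ whose components are \emph{rational trigonometric polynomials}, that is, polynomials over $\Q$ in the sines and cosines of the coordinates. The input is the finite list of coefficients.
\item $\Omega^\infty_d$ consists of all flows on $\T^d$ with $\|\nabla v\|<1$. An algorithm may query their Fourier coefficients.
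\end{itemize}
For each class there are two problems.
\begin{description}
\item[\it Problem 1] Compute $\cD(v)$.
\item[\it Problem 2] Compute $\Xi(v)$, which is $1$ if $v$ is maximal and $0$ otherwise.
\end{description}
In the Solvability Complexity Index (SCI) hierarchy, recalled in \S\ref{sec:SCI}, we prove
\[
\Delta_1\not\ni\text{Problem 1}\in\Pi_1,\qquad \Delta_2\not\ni\text{Problem 2}\in\Sigma_2,
\]
both for $\Omega^\Q_d$ with $d\ge10$ and for $\Omega^\infty_d$ with $d\ge3$. The precise statements are in \S\ref{sec:main}. Nearly all of the work concerns $\Omega^\Q_d$, where the algorithm knows the flow exactly.

\begin{remark}[What is not covered]
We do not classify the problems on $\Omega^\Q_d$ for $3\le d\le9$. Nor do the results say anything about a particular flow, such as the ABC flow.
\end{remark}

\section{Connections to previous work}

\begin{description}
\item[\it Enhanced transport] The quadratic law for shear flows goes back to Taylor \cite{T}. For periodic flows, see Avellaneda and Majda \cite{AM} and Fannjiang and Papanicolaou \cite{FP}. Berestycki, Hamel and Nadirashvili \cite{BHN} related linear speed-up to first integrals. Formula \eqref{S} was also obtained in \cite{EK1}. Numerical studies in three dimensions include \cite{WXZ,LWXZ}.

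\item[\it Undecidability in dynamics] Moore \cite{Mo} embedded Turing machines in smooth dynamics, and Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} did so for steady Euler flows. These results concern individual trajectories, which \eqref{D} and \eqref{S} do not see. V'yugin \cite{V} showed that ergodic averages of a computable process need not converge at a computable rate. Here we need a finite formula and an invariant function in $H^1$. This regularity is a real constraint: Sznitman and Widmayer \cite{SW} exhibit a smooth incompressible field with a non-constant continuous invariant function and only constant ones in $H^1$.

\item[\it Borrowed techniques] We use Minsky's counter machines \cite{Mi}, Morita's method of making them reversible \cite{Mor}, and Bennett's idea of undoing a computation by running it backwards \cite{Be}. The passage from multivalued first integrals with saddles to piecewise translations is familiar from the work of Novikov and Arnold; see \cite{Ar}. El Smaily and Kirsch \cite{EK2} observed that in high dimension an $H^1$ function can separate invariant regions that touch, and Lemma \ref{lem:Psi} exploits the same phenomenon. The SCI is due to Hansen \cite{H}. The hierarchy, and the diagonal argument in the proof of Theorem \ref{thm:smooth}, are from Ben-Artzi, Colbrook, Hansen, Nevanlinna and Seidel \cite{BCHNS}.
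\end{description}

\section{The Solvability Complexity Index hierarchy}\label{sec:SCI}

We need only a small part of the framework of \cite{BCHNS}.

\begin{definition}[Algorithms]
A family of algorithms has type $\rA$ if one Turing machine computes it from the indices and the input. On $\Omega_d^\infty$ the machine may request Fourier coefficients to any precision. An algorithm $\Gamma$ on $\Omega^\infty_d$ has type $\rG$ (general) if for each $v$ there are finitely many Fourier coefficients such that $\Gamma(v')=\Gamma(v)$ for every $v'$ sharing these coefficients with $v$. Its operations are unrestricted.
\end{definition}

\begin{definition}[The classes]
Let $\Phi$ be a function from a class of inputs to $\R$ or $\{0,1\}$. The following conditions are required for every input $v$. A superscript records the type of the algorithms.
\begin{itemize}
\item $\Phi\in\Delta_1$ if there are algorithms with $|\Gamma_n(v)-\Phi(v)|\le2^{-n}$.
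\item $\Phi\in\Pi_1$ if there are algorithms with $\Gamma_n(v)\searrow\Phi(v)$.
\item $\Phi\in\Delta_2$ if there are algorithms with $\Gamma_n(v)\to\Phi(v)$.
\item $\Phi\in\Sigma_2$ if there are algorithms such that $\lim_n\Gamma_{m,n}(v)$ exists and increases to $\Phi(v)$ as $m\to\infty$.
\end{itemize}
\end{definition}

\section{Main theorems on maximal enhancement}\label{sec:main}

\begin{theorem}[Rational flows]\label{thm:main}
Let $d\ge10$. On $\Omega^\Q_d$,
\[
\Delta_1^\rA\not\ni\cD\in\Pi_1^\rA,\qquad\Delta_2^\rA\not\ni\Xi\in\Sigma_2^\rA .
\]
The lower bounds hold in the following stronger forms.
\begin{itemize}
\item[(i)] The set of maximal flows in $\Omega_d^\Q$ is $\Sigma^0_2$-complete.
\item[(ii)] No algorithm distinguishes $\cD(v)=\cS(v)=0$ from $\min\{\cD(v),\cS(v)\}\ge1$.
\item[(iii)] There is $v\in\Omega^\Q_d$ such that the real number $\cD(v)$ is Turing equivalent to the halting problem.
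\end{itemize}
\end{theorem}

\begin{corollary}[Slow convergence]\label{cor}
For the flow in (iii), the error $|A^{-2}D(A)-\cD(v)|$, $A\in\mathbb N$, is not bounded by any computable sequence tending to zero. For instance, it is not $O(1/\log\log A)$.
\end{corollary}

\begin{theorem}[Smooth flows]\label{thm:smooth}
Let $d\ge3$. On $\Omega^\infty_d$,
\[
\Delta_1^\rG\not\ni\cD\in\Pi_1^\rA,\qquad\Delta_2^\rG\not\ni\Xi\in\Sigma_2^\rA .
\]
\end{theorem}

\section{Proofs of the upper bounds and of Theorem \ref{thm:smooth}}\label{sec:upper}

Let $\mathcal H$ be the space of mean-zero functions in $H^1$, with norm $\|w\|_{\mathcal H}=\|\nabla w\|$. Put
\[
f=(-\Delta)^{-1}v_1,\qquad\Lambda=(-\Delta)^{-1}v\cdot\nabla .
\]
The operator $\Lambda$ is bounded and skew-adjoint on $\mathcal H$, with kernel $\mathcal I\cap\mathcal H$. Let $w^*$ be the orthogonal projection of $f$ onto this kernel. By \eqref{D}, $\cD(v)=\|w^*\|_{\mathcal H}^2$. The closure of the range of $\Lambda$ is the orthogonal complement of the kernel. Hence
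\begin{equation}\label{pyth}
E(\phi):=\|f-\Lambda\phi\|_{\mathcal H}^2=\cD(v)+\|f-\Lambda\phi-w^*\|_{\mathcal H}^2,\qquad\cD(v)=\inf_jE(\phi_j),
\end{equation}
where $\phi_1,\phi_2,\dots$ lists the mean-zero rational trigonometric polynomials.

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:smooth}]
On $\Omega^\Q_d$ the rational number $E(\phi_j)$ can be computed exactly. On $\Omega^\infty_d$ it can be computed to any precision, because discarding frequencies above $N$ changes $v$ by at most $1/N$ in $L^2$. Let $E_{j,k}$ be a computed upper bound with error at most $1/k$. Then $\Gamma_n=\min_{j,k\le n}E_{j,k}$ decreases to $\cD(v)$.

Let $\Gamma_{m,n}$ be $1$ if $\Gamma_n\ge1/m$, and $0$ otherwise. Its limit in $n$ is the indicator of $\cD(v)\ge1/m$, which increases to $\Xi(v)$. This also shows that maximality is a $\Sigma^0_2$ property on $\Omega^\Q_d$.
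\end{proof}

\begin{remark}[Raising the dimension]\label{rem:dim}
Append coordinates on which $v$ does not depend and in which it has zero velocity. Averaging first integrals over these coordinates shows that $\cD$ is unchanged. The number $\cS$ does not decrease, and it still vanishes exactly when $\cD$ does. It therefore suffices to prove each lower bound in the smallest stated dimension.
\end{remark}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:smooth}]
For a smooth mean-zero $h$ with $\|h'\|^2<1/2$, let
\[
v_h(x,y,z)=(\sin z,0,h(y)).
\]
If $h$ vanishes on an interval, then $\eta(y)\sin z$ is a first integral for every bump function $\eta$ supported there, so $\Xi(v_h)=1$. If $h\ne0$ a.e., the $x$-average of a first integral is independent of $z$, so $\Xi(v_h)=0$.

\textbf{Step I:} $\cD\notin\Delta_1^\rG$. Testing with $\sin z$ gives $\cD(v_0)\ge1/2$. A general algorithm has the same output at $h=0$ and at $h=N^{-2}\sin Ny$ when $N$ is large. In the latter case $\cD=0$.

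\textbf{Step II:} $\Xi\notin\Delta_2^\rG$. Let $\mathcal E$ be the Fr\'echet space of smooth mean-zero functions that vanish to infinite order at $y=0$. Fix $h\in\mathcal E$ and $N$. Either value of $\Xi$ can be obtained by an arbitrarily small change in $\mathcal E$ that keeps all Fourier coefficients of order at most $N$.

To obtain the value $1$, cut $h$ off near $0$, which is a small change by flatness. Restore the coefficients by a small correction supported in $[1,2]$. This is possible because exponentials are linearly independent there.

To obtain the value $0$, add $\varepsilon k$, where $k=e^{-1/(1-\cos y)}P(y)$. Choose the trigonometric polynomial $P\ne0$ so that the coefficients of $k$ of order at most $N$ vanish. Since $k\neq0$ a.e., we have $h+\varepsilon k\ne0$ a.e.\ for all but countably many $\varepsilon$.

Suppose that general algorithms $\Gamma_n$ converge to $\Xi$. Choose inductively $h_j\in\mathcal E$ and $n_j>n_{j-1}$ with
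\[
\Gamma_{n_j}(v_{h_j})=\Xi(v_{h_j})=j\bmod 2 .
\]
At each stage keep all coefficients used at earlier stages. Make the changes so small that $h_j$ converges in $\mathcal E$ to some $h$ with $\|h'\|^2<1/2$. Then $\Gamma_{n_j}(v_h)=j\bmod2$ for every $j$, contradicting convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The construction has a conserved parameter $\beta$. Particles drift along a channel and occasionally leave it for an excursion. On each excursion they run a program that tries to verify that $\beta$ lies in a given open set $O$. A typical particle in the channel makes excursions that allow arbitrarily long runs. A successful run meets a barrier, which stops the drift. For $\beta\notin O$ we must separate the drifting particles from the barrier by an $H^1$ first integral, although the two come arbitrarily close.

The program is described in \S\ref{sec:machine}, and the invariant function is built in \S\ref{sec:angles}. They are realised by a trigonometric polynomial in \S\ref{sec:field}, and the barrier is added in \S\ref{sec:barrier}.

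Throughout, $O\subset\R/\Z$ is the union of a computably enumerable family of open intervals with rational endpoints. Membership in $O$ is understood modulo $1$. Constants $C$ may depend on $O$, which will be fixed once in \S\ref{sec:end}.

\subsection{A reversible machine that reads an angle}\label{sec:machine}

A \emph{word} of length $k$ is a sequence of pairs of signs $(\sigma_i,\sigma_i')_{1\le i\le k}$. A number $\beta\in\R/\Z$ \emph{fits} the word if
\[
\sigma_i\cos2\pi i\beta\ge-\tfrac1{10},\qquad\sigma_i'\sin2\pi i\beta\ge-\tfrac1{10}\qquad(1\le i\le k).
\]
The word is \emph{decisive} if every number that fits it belongs to $O$. By compactness, the decisive words can be computably enumerated.

Each pair of inequalities confines $i\beta$ to an arc of length less than $1/3$. If $\beta$ and $\beta'$ both fit, the first $k$ multiples of $\beta-\beta'$ thus avoid $[1/3,2/3]$. This forces $\operatorname{dist}(\beta,\beta')<1/(3k)$. Consequently,
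\begin{equation}\label{decisive}
\text{if $\beta\in O$, there is $k$ such that every word of length $k$ fitted by $\beta$ is decisive.}
\end{equation}

\begin{definition}[Machines]
A \emph{machine} has a finite set $Q$ of states, two distinguished states $q_0$ and $q_*$, and counters $n=(n_1,n_2,n_3)$. It has finitely many instructions, each leading from a source state to a target state. An instruction does nothing, increments or decrements a counter, requires $n_j=0$ or $n_j\ne0$, or reads a specified sign on one of two channels, named $\cos$ and $\sin$. The machine is \emph{reversible} if:
\begin{itemize}
\item two instructions with the same source are complementary zero tests of one counter, or reads of opposite signs on one channel;
\item two instructions with the same target are complementary zero tests of one counter;
\item no instruction has target $q_0$.
\end{itemize}
A \emph{run} is a finite sequence of consecutive instructions, starting from $(q_0,0)$, in which all zero tests are satisfied. The signs read are arbitrary.
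\end{definition}

Tracing backwards shows that each configuration $(q,n)$ of a reversible machine is the end of at most one run.

\begin{lemma}\label{lem:machine}
There is a reversible machine with the following properties.
\begin{itemize}
\item[(a)] Counters stay non-negative on runs. A run can be extended if and only if it does not end in $q_*$. Wherever a read is possible, both signs are possible.
\item[(b)] Counter $3$ is never decremented. Each of its increments is followed by a read on $\cos$ and then one on $\sin$. There are no other reads, so a run reads a word.
\item[(c)] A run ending in $q_*$ has read a word with a decisive prefix.
\item[(d)] For each $k$ there is $\nu(k)$ such that every run of length $\nu(k)$ has read at least $k$ letters, of which the first $k$ do not form a decisive word.
\end{itemize}
\end{lemma}

\begin{proof}
At stage $i$, read a letter as in (b) and perform $i$ steps of the enumeration of decisive words. Stop in $q_*$ if a prefix of the input has been listed. This procedure can be programmed with finitely many work counters \cite{Mi}, and it satisfies (a)--(d). We recall Morita's transformations \cite{Mor}, which leave counter $3$ and the reads untouched.

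For counters $x,y$ and $m\ge1$, consider the following loop. Enter through the test $y=0$. For $i=0,\dots,m-1$, leave by exit $i$ if $x=0$, and otherwise decrement $x$. Then increment $y$ and re-enter through the test $y\ne0$. Follow each exit by a copy of the loop with $m=1$ and with $x,y$ exchanged. The resulting routine $\mathrm{DIV}_m$ sends $(x,0)$ to $(\lfloor x/m\rfloor,0)$ at exit $x\bmod m$. Its reverse $\mathrm{MUL}_m$ sends $(x,0)$ at entrance $i$ to $(mx+i,0)$ at a single exit. Both obey the rules on sources and targets.

Insert empty instructions so that $q_0$ is not a target and all merging occurs between two empty instructions. Replace each merge by $\mathrm{MUL}_2$, acting on a new history counter with a new scratch counter. The program is now reversible.

Finally, store the work counters $m_i$ as $n_1=\prod p_i^{m_i}$, with distinct primes $p_i$, and use $n_2$ as scratch. Begin by setting $n_1=1$. Increments and decrements become $\mathrm{MUL}_{p_i}$ and $\mathrm{DIV}_{p_i}$ with remainder $0$. Repeat each zero test twice, so that branching and merging use different instructions. A branch becomes $\mathrm{DIV}_{p_i}$ followed by two copies of $\mathrm{MUL}_{p_i}$, one for remainder $0$ and one for all other remainders. A merge becomes the reverse of that routine. These substitutions preserve reversibility and (a)--(d).
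\end{proof}

\subsection{Counters as angles, and an invariant Sobolev function}\label{sec:angles}

Take parameters $a\in\T$ and $|c|<1/100$, and angles $\theta=(\theta_0,\theta')\in\T\times\T^3$, where $\theta'=(\theta_1,\theta_2,\theta_3)$. Put
\[
\beta=\cos a,\qquad\alpha=2\pi\beta,\qquad\rho=\sin\theta_0-c<2,\qquad\mu=10^{-6}.
\]
Write $\an{\vartheta}=|\sin(\vartheta/2)|$. This function is subadditive, and its square is a rational trigonometric polynomial. Let the instructions act on $Q\times\T^4$ as follows.
\begin{itemize}
\item An increment of counter $j$ adds $\alpha$ to $\theta_j$. It is allowed if and only if afterwards $\an{\theta_j}^8\ge\rho$.
\item A decrement subtracts $\alpha$ from $\theta_j$. Decrements and empty instructions are always allowed.
\item The test $n_j=0$ is allowed if $\an{\theta_j}^2<\mu\rho$, and the test $n_j\ne0$ otherwise.
\item Reading $+$ on $\cos$ is allowed if $\cos\theta_3>c$, and reading $-$ otherwise. The channel $\sin$ is treated likewise.
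\end{itemize}
By reversibility this defines a partial injection $\tau$ of $Q\times\T^4$. The restriction on increments will stop a counter before it can be mistaken for zero. The \emph{start condition} is
\begin{equation}\label{start}
2\big(\an{\theta_1}^2+\an{\theta_2}^2+\an{\theta_3}^2\big)<\mu\rho .
\end{equation}
Each of these conditions is $g(\theta)>c$, or its negation, for some rational trigonometric polynomial $g$.

\begin{lemma}\label{lem:Psi}
There are functions $\Psi_q(a,c,\theta)\in[0,1]$, $q\in Q$, such that:
\begin{itemize}
\item[(i)] $\Psi$ has the same value at $(q,\theta)$ and $\tau(q,\theta)$, and $\Psi_{q_0}=1$ wherever \eqref{start} holds;
\item[(ii)] $\Psi_{q_*}=0$ if $\beta\notin O$;
\item[(iii)] each $\Psi_q$ lies in $W^{1,p}$ in the variables $(a,c,\theta)$, with $p=21/10$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iv)] if $\beta\in O$ is irrational, there is $\rho_0>0$ such that the $\tau$-orbit of $(q_0,\theta)$ reaches $q_*$ whenever \eqref{start} holds and $\rho<\rho_0$.
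\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step I: Definition.} Put $\Psi_q=0$ for $\rho\le0$, and now let $\rho>0$. Write $[x]=\min\{1,\max\{0,x\}\}$. For a run $R$ and $\varphi\in\T^3$, let $\psi_R(\varphi)$ be the minimum of the following numbers:
\begin{align*}
&\Big[2-\frac{2}{\mu\rho}\sum_{j=1}^3\an{\varphi_j}^2\Big];\\
&\Big[\frac2\rho\an{\varphi_j+k\alpha}^8-1\Big]&&\text{for each increment in $R$ that raises counter $j$ to $k$;}\\
&\big[1+100\,\sigma\,(\cos(\varphi_3+k\alpha)-c)\big]&&\text{for each sign $\sigma$ read on $\cos$ while $n_3=k$,}
\end{align*}
together with the analogous numbers for $\sin$. If $R$ ends in $(q,n)$ and $\psi_R(\varphi)>0$, then
\begin{equation}\label{sep}
\an{\varphi_j}^2<\mu\rho,\qquad\an{\varphi_j+k\alpha}^2\ge\an{\varphi_j+k\alpha}^8>\rho/2\quad(1\le k\le n_j).
\end{equation}
This has three consequences.

First, at $\theta'=\varphi+n\alpha$ the angular zero tests agree with the true zero tests on $n$.

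Second, for $1\le k\le n_j$,
\[
\an{k\alpha}\ge(\rho/2)^{1/8}-(\mu\rho)^{1/2}\ge\tfrac12(\rho/2)^{1/8}.
\]
The points $0,\alpha,\dots,n_j\alpha$ are therefore separated, and
\begin{equation}\label{size}
n_j\le C\rho^{-1/8}.
\end{equation}
The same bound holds for every initial segment of $R$.

Third, given $q$ and $\theta'$, at most one run ending in a configuration $(q,n)$ has $\psi_R(\theta'-n\alpha)>0$. Indeed, two such runs would have different counters, say $n_j>\tilde n_j$. Their initial angles would satisfy $\tilde\varphi_j=\varphi_j+(n_j-\tilde n_j)\alpha$, contrary to \eqref{sep}.

We may thus define a function with values in $[0,1]$ by
\[
\Psi_q(a,c,\theta)=\sum_{n}\ \sum_{R\text{ ending in }(q,n)}\psi_R(\theta'-n\alpha).
\]

\textbf{Step II: Proof of (i) and (ii).} Suppose an instruction takes a point $\zeta$ to $\tau\zeta$. If $\Psi(\zeta)>0$, the instruction extends the corresponding run, since the zero tests are correct. It is allowed at $\zeta$, so any new term in the minimum equals $1$. Hence $\Psi(\tau\zeta)=\Psi(\zeta)$.

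If instead $\Psi(\tau\zeta)>0$, the corresponding run is not empty, as $q_0$ is not a target. Its last instruction is the one just applied. Otherwise two complementary zero tests would both hold at $\tau\zeta$. Removing this instruction shows that $\Psi(\zeta)>0$, and the first case applies. This proves invariance, and the empty run gives the claim about $\Psi_{q_0}$.

If $\psi_R(\varphi)>0$, then $\varphi_3$ is within $\pi\sqrt{2\mu}<1/100$ of $0$. Since $|c|<1/100$, positivity of the terms for the reads implies that $\beta$ fits the word read by $R$. Now (ii) follows from Lemma \ref{lem:machine}(c).

\textbf{Step III: Proof of (iii).} By \eqref{size}, the sum defining $\Psi_q$ is locally finite on $\{\rho>0\}$, so $\Psi_q$ is locally Lipschitz there. Consider a term in the minimum at a point where $\psi_R>0$ and the term is less than $1$. Its derivative in $\rho$ is $O(\rho^{-1})$, and its derivatives in $\theta'$ are $O(\rho^{-1/2})$. Differentiating in $a$ instead of $\theta'$ costs a further factor $O(\rho^{-1/8})$, by \eqref{size}. Therefore
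\[
|\nabla\Psi_q|\le C\rho^{-1}\quad\text{a.e.\ on }\{\rho>0\}.
\]
For fixed $(a,c,\theta_0)$, the set $\{\theta':\Psi_q>0\}$ is covered by $C\rho^{-3/8}$ cubes of side $C\rho^{1/2}$. Its measure is at most $C\rho^{9/8}$. Integrating in $c$ gives
\[
\int_{\rho>0}|\nabla\Psi_q|^p\le C\int_0^2\rho^{9/8-p}\,d\rho<\infty .
\]
The Lipschitz functions $[\rho/\varepsilon-1]\Psi_q$ obey the same estimates uniformly in $\varepsilon$, and tend to $\Psi_q$ as $\varepsilon\to0$. So $\Psi_q\in W^{1,p}$ across $\rho=0$ as well.

\textbf{Step IV: Proof of (iv).} By (i), $\Psi=1$ along the orbit. Thus the orbit follows a run whose word is fitted by $\beta$. Take $k$ from \eqref{decisive}. By Lemma \ref{lem:machine}(d), the orbit stops in fewer than $\nu(k)$ steps. It can stop only at $q_*$ or at a forbidden increment. But for $1\le i\le\nu(k)$,
\[
\an{\theta_j+i\alpha}\ge\an{i\alpha}-(\mu\rho)^{1/2}\ge\rho^{1/8}
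\]
when $\rho$ is small, because $\beta$ is irrational. No increment is then forbidden.
\end{proof}

\subsection{A switching circuit and its vector field}\label{sec:field}

Define a linear map $L$ of $\R^4$, with basis $\mathbf e_0,\dots,\mathbf e_3$, by
\[
L\mathbf e_0=(2+\beta,\beta^2,\beta^3,\beta^4),\qquad L\mathbf e_j=\beta\mathbf e_j\quad(j=1,2,3).
\]
Consider a particle that carries $\theta$ and moves on wires labelled by $(Q\times\{+,-\})\cup\{\ell\}$. The wire $\ell$ is the channel. A \emph{shift} adds $2\pi Lm$ to $\theta$ on one wire, for some $m\in\Z^4$. A \emph{switch} exchanges two wires when a condition $g(\theta)>c$, or its negation, holds. Taking $g=1$ gives an unconditional switch. The following round is repeated forever.
\begin{enumerate}
\item Exchange $(\zeta,+)$ with $(\tau\zeta,-)$ for all $\zeta$ in the domain of $\tau$.
\item Exchange the wires $(q,+)$ and $(q,-)$ for all $q$.
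\item Exchange $\ell$ and $(q_0,+)$ if \eqref{start} holds.
\item Shift by $2\pi L\mathbf e_0$ on $\ell$.
\end{enumerate}
Operation (1) is performed one instruction at a time, the exchanges having disjoint supports. For an instruction from $q$ to $q'$, we shift the wire $(q,+)$, switch it with $(q',-)$, and shift it back.

A particle that leaves $\ell$ follows the $\tau$-orbit of $(q_0,\theta)$. If that orbit ends, the particle retraces it on the wires $(q,-)$ and returns to $\ell$ with the same $\theta$. Successive passages along $\ell$ therefore differ by $2\pi L\mathbf e_0$. For transcendental $\beta$ this translation of $\T^4$ is minimal.

Regard the switches as the vertices of a finite directed graph. Its edges are the wire segments between consecutive switches, with the end of the round joined to the beginning. Each edge $e$ has a total shift $2\pi Lm_e$. Each vertex $V$ has two incoming and two outgoing edges. They are paired in one way when $g_V>c$ and in the other way when $g_V<c$. The wire $\ell$ is a loop with $m_\ell=\mathbf e_0$, and all other $m_e$ have zeroth entry $0$. Let $e_*$ be the segment of $(q_*,+)$ that follows operation (2). Lemma \ref{lem:Psi} gives two properties.
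\begin{itemize}
\item[(C1)] If $\beta\in O$ is transcendental, a trajectory that traverses $\ell$ infinitely often also traverses $e_*$.
\item[(C2)] There are functions $\Psi_e(a,c,\theta)\in[0,1]$ of class $W^{1,p}$, with $\theta$ taken at the tail of $e$, whose value is constant along trajectories. We have $\Psi_\ell=1$, and $\Psi_{e_*}=0$ for $\beta\notin O$.
\end{itemize}
For (C1), note that the starting points in Lemma \ref{lem:Psi}(iv) form a non-empty open set. For (C2), use the appropriate translate of $\Psi_q$ on each segment of $(q,\pm)$.

Let $M=\T^8$ have coordinates $(\xi,\theta,a)\in\T^3\times\T^4\times\T$. Vector fields are identified with derivations.

\begin{proposition}\label{prop}
There is a divergence-free rational trigonometric polynomial field $X$ on $M$ with $Xa=0$, together with disjoint compact sets $\cB,\cK\subset M$, a bounded measurable $\omega\ge0$ and a smooth $b$, such that:
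\begin{itemize}
\item[(i)] $X\theta_0=\omega+Xb$ outside $\cB$;
\item[(ii)] the orbit of almost every point with $\omega>0$ and $\beta\in O$ meets $\cB$;
\item[(iii)] for each open interval $I\subset(0,1)$ disjoint from $O$, there is $w\in H^1(M)$ with $Xw=0$ and $0\le w\le1$ that vanishes outside $\cK\cap\{\beta\in I\}$ and satisfies
\[
\int\omega w\ge|I|/C,\qquad\|\nabla w\|\le C/|I| .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The shape of the circuit may be approximated, but its shifts and switching conditions must be reproduced exactly. We obtain the shifts from winding numbers and the conditions from critical values.

\textbf{Step I: A smooth model.} On the cube $|\xi_i|<\pi/2$ use the coordinates $(x,y,z)=(\sin\xi_1,\sin\xi_2,\sin\xi_3)$. Polynomials in them are trigonometric polynomials on $\T^3$. Place the vertices at points $(x_V,0,0)$, with distinct rational $x_V\in(-1,1)$, and set
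\[
r(x)=\prod_V(x-x_V),\qquad\varpi=r(x)^2+y^2 .
\]
The zero set $Z$ of $\varpi$ consists of the vertical lines through the vertices. The gradient of $\varpi$ also vanishes on $Z$.

Near a vertex, the common zero set of $yr(x)$ and $z$ is a cross. The field $\nabla(yr)\times\nabla z$ points inwards on two of its arms and outwards on the other two. The negative and positive levels of $yr$ give the two pairings of incoming with outgoing arms. Assign the edges to the arms so that negative levels give the pairing for $g_V>c$. Join the arms by disjoint smooth arcs avoiding $Z$. This embeds the graph in the cube.

On a thin compact neighbourhood $N$ of the graph there is a smooth map $(F^\circ,G^\circ)$ to $\R^2$ that equals $(yr,z)$ near the vertices, vanishes exactly on the graph, and is a submersion along the open edges. To construct it, extend the normal framings from the two ends of each arc and use tubular coordinates. The framings induce the same orientation of the arc, so they extend because $GL^+(2,\R)$ is connected. We take $N$ to be a union of small boxes at the vertices and tubes along the edges. It meets $Z$ only where the map equals $(yr,z)$.

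\textbf{Step II: The shifts.} For $j=0,\dots,3$, choose a continuous map $P_j^\circ$ from the graph to the unit circle that equals $1$ near the vertices and winds $(m_e)_j$ times along each edge $e$. Approximate $(P_j^\circ-1)/\varpi$ uniformly on the graph by a polynomial $R_j$ over $\Q(i)$. If the approximation is close enough, $P_j=1+\varpi R_j$ has no zeros on the graph and has the same winding numbers. Shrink $N$ so that $\Pi=\prod_j|P_j|^2$ is positive on $N$. Write $\arg P=(\arg P_j)_j$ and define
\[
\vartheta=\theta-L\arg P .
\]
Let $\vartheta_V$ be the branch near $V$ for which $\arg P$ vanishes at $V$. On the line of $Z$ through $V$, this branch of $\arg P$ vanishes together with its gradient. If $e$ runs from $V$ to $V'$, continuation along $e$ gives
\begin{equation}\label{hol}
\vartheta_{V'}=\vartheta_V+2\pi Lm_e .
\end{equation}

\textbf{Step III: The switches.} Approximate the smooth functions $(F^\circ-yr)/\varpi$ and $(G^\circ-1)/\Pi^3$ in $C^3(N)$ by rational polynomials $\tilde F$ and $\tilde G$. Choose rational polynomials $H_V(x)$ with $H_V(x_{V'})=\delta_{VV'}$ and $H_V'(x_{V'})=0$ for all $V'$. For a small rational $\varepsilon>0$, put
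\[
F=yr+\varpi\tilde F+\varepsilon\sum_VH_V(x)g_V(\theta),\qquad G=1+\Pi^3\tilde G .
\]
With $(\vartheta,a)$ held fixed, $(F,G)$ is as close as we wish to $(F^\circ,G^\circ)$ in $C^3$, uniformly in these parameters. Also, with $(\vartheta_V,a)$ held fixed, we have exactly
\begin{equation}\label{crit}
F=\varepsilon g_V(\vartheta_V),\qquad\nabla_\xi F=0\qquad\text{on the line of $Z$ through $V$.}
\end{equation}

\textbf{Step IV: The field.} On $\{\Pi\ne0\}$ define
\[
Y_i=\partial_{\xi_i}+\big(L\,\partial_{\xi_i}\arg P\big)\cdot\nabla_\theta,\qquad X=\sum_{i,k,l=1}^3\epsilon_{ikl}\,(Y_kF)(Y_lG)\,Y_i ,
\]
where $\epsilon_{ikl}$ is the alternating symbol. The coefficients of $\Pi Y_i$ are rational trigonometric polynomials, and $Y_lG$ is divisible by $\Pi^2$. Hence $X$ extends to a rational trigonometric polynomial field on $M$.

The local change of variables from $(\xi,\theta,a)$ to $(\xi,\vartheta,a)$ preserves volume and turns $X$ into $\nabla_\xi F\times\nabla_\xi G$. So $X$ is divergence-free on a dense set, and therefore everywhere. It annihilates $a$, $F$, $G$ and every branch of $\vartheta$.

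Let $U=\{\xi\in N,\ |F|<\varepsilon/100,\ |G|<\varepsilon\}$ and $c=F/\varepsilon$. For close approximations and small $\varepsilon$, the closure of $U$ avoids $\{\xi\in\partial N\}$. Thus $U$ is open and invariant. Over a tube, the implicit function theorem shows that $(\vartheta,a,F,G)$ and a longitudinal variable are coordinates on $U$, and $X$ increases the longitudinal variable.

In the box at $V$, fix $(\vartheta_V,a)$ and a small level of $G$. By stability of a non-degenerate saddle, $F$ has a single critical point on this surface, and its level curves pair the arms as in the model. By \eqref{crit}, the critical point lies on $Z$ and the critical value is $\varepsilon g_V(\vartheta_V)$. The level $\varepsilon c$ is below it precisely when $g_V(\vartheta_V)>c$.

Together with \eqref{hol}, this shows that the orbits in $U$ follow the trajectories of the circuit, apart from the null set of saddles and separatrices. By the Morse lemma with parameters and compactness, one passage through the box at $V$ takes time at most
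\begin{equation}\label{time}
C\big(1+\big|\log|g_V(\vartheta_V)-c|\big|\big).
\end{equation}

\textbf{Step V: Proof of (i) and (ii).} Let $\cB$ be the union of $M\setminus U$ and the set of points over the central cross-section of the tube of $e_*$. Let $\cK$ be the set $\{\xi\in N,\ |c|\le1/200,\ |G|\le\varepsilon/2\}$ with the points over the open middle third of that tube removed.

Choose a smooth non-decreasing function $\kappa$ of the longitudinal variable on the tube of $\ell$ that rises from $0$ to $2\pi$ and is constant near both ends. Extend $d\kappa$ by zero to $N$. The form $d\arg P_0-d\kappa$ has no periods, so it equals $db_0$ for a smooth function $b_0$, which we extend to $\T^3$. Now $X\theta_0=(2+\beta)X\arg P_0$ on $U$. Hence (i) holds with $b=(2+\beta)b_0$, and with $\omega=(2+\beta)\,d\kappa(X)$ on $U$ and $\omega=0$ elsewhere.

By Poincar\'e recurrence, almost every point with $\omega>0$ traverses $\ell$ infinitely often. Thus (ii) follows from (C1).

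\textbf{Step VI: Proof of (iii).} Let $\gamma(c,G)\in[0,1]$ be a non-zero smooth function supported in $|c|\le1/200$, $|G|\le\varepsilon/2$. By (C2) there is an invariant function $w_0$, defined a.e., that vanishes outside $U$ and equals $\gamma\,\Psi_e(a,c,\vartheta)$ over the tube of $e$. Here $\vartheta$ is the branch continued from the tail of $e$.

We claim that $w_0\in H^1(M)$. Every point of $U$ with $\xi\notin Z$ has a neighbourhood that flows, forwards or backwards, into a tube. So $w_0$ is locally $H^1$ away from $\{\xi\in Z\}$. In the box at $V$ we have, almost everywhere,
\[
|\nabla w_0|\le C\Big(1+\sum_{e\text{ leaving }V}|\nabla\Psi_e|(a,c,\vartheta_V)\Big).
\]
The right side is constant during a passage. Volume is the product of time with a smooth measure on the exit sections. By \eqref{time}, the integral of $|\nabla w_0|^2$ over the box is at most
\[
C\sum_e\int\big(1+|\nabla\Psi_e|^2\big)\big(1+\big|\log|g_V(\theta)-c|\big|\big)\,da\,dc\,d\theta .
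\]
This is finite by H\"older's inequality, since $p>2$ and every power of the logarithm is integrable in $c$. Thus $w_0$ is bounded and has square-integrable gradient off a submanifold of codimension two. Such a submanifold is removable for $H^1$, which proves the claim.

Let $\eta$ be the tent function of height $1$ on $I$, and put $w=\eta(\beta)w_0$. It vanishes over the tube of $e_*$ by (C2), so it vanishes outside $\cK$. The gradient bound is immediate. On the tube of $\ell$ we have $w=\gamma\eta$. The integral of $\omega\gamma$ at fixed $a$ is positive and continuous in $a$. Hence $\int\omega w\ge C^{-1}\int\eta(\cos a)\,da\ge|I|/C$.
\end{proof}

\subsection{The barrier}\label{sec:barrier}

Let $\chi$ be a rational trigonometric polynomial on $M$ with $\chi>2$ on $\cB$. From its coefficients compute a rational $\delta>0$ with $2\pi\delta\|X\chi\|_\infty\le1$. On $M\times\T^2=\T^{10}$, with new coordinates $(t,s)$, define
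\begin{equation}\label{v}
v=\cos s\,(\partial_t+\delta X)-\big(\chi\cos t+\delta\sin t\,X\chi\big)\partial_s .
\end{equation}
This field is divergence-free and has mean zero, so $v\in\Omega^\Q_{10}$. It conserves $a$ and
\[
K=\sin s+\chi\sin t .
\]
We take $\theta_0$ as the first coordinate, so that $v_1=\delta\cos s\,X\theta_0$.

The reflection $s\mapsto\pi-s$ takes $v$ to $-v$, and $v_1$ is odd under it. Let $\cJ\subset\mathcal H$ be the space of odd first integrals. For a Borel set $I\subset\R$, write
\[
\lambda_I(u)=\int_{\beta\in I}v_1u,\qquad\lambda=\lambda_\R .
\]
The reflection is an isometry of $\mathcal H$ that preserves the first integrals. Hence the function $w^*$ of \S\ref{sec:upper} is odd. It represents $\lambda$ on $\cJ$, and $\cD(v)=\lambda(w^*)$.

\begin{lemma}\label{lem:barrier}
The following hold.
\begin{itemize}
\item[(i)] Every $u\in\cJ$ vanishes a.e.\ over the set of points of $M$ whose $X$-orbit meets $\{\chi>2\}$.
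\item[(ii)] For $u\in\cJ$ and every Borel set $I$,
\[
\lambda_I(u)=\delta\int_{\beta\in I,\ \beta\notin O}\omega\,u\cos s .
\]
\item[(iii)] Let $I\subset(0,1)$ be an open interval disjoint from $O$, and suppose $|\chi|\le1/4$ on $\cK\cap\{\beta\in I\}$. There is $w_I\in\cJ$ with $|w_I|\le1$ and
\[
\lambda(w_I)=\lambda_I(w_I)\ge\delta|I|/C,\qquad\|\nabla w_I\|\le C\big(|I|^{-1}+\|\nabla\chi\|_\infty\big),
\]
where $C$ does not depend on $I$ or $\chi$. Moreover,
\begin{equation}\label{lower}
\cD(v)\ge\frac{\lambda(w_I)^2}{\|\nabla w_I\|^2},\qquad\cS(v)\ge\frac{\lambda(w_I)}{2+\|\nabla w_I\|}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lift $t$ to $\R$. Along a $v$-orbit starting at $t=t_0$, the point of $M$ is obtained by following $X$ for time $\delta(t-t_0)$. By recurrence, almost every $X$-orbit that meets $\{\chi>2\}$ does so at arbitrarily large positive and negative times. By the choice of $\delta$, there are then $t$-intervals of length $2\pi$ on both sides of $t_0$ on which $\chi>1$. Each contains a point where $\chi\sin t>1$ and one where $\chi\sin t<-1$. Reaching the first would force $K>0$, and reaching the second would force $K<0$. The orbit cannot cross either interval, so $t$ is bounded.

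If $\cos s$ never vanished on the orbit, $t$ would be monotone and bounded. Its derivative $\cos s$ is uniformly continuous in time and would tend to zero. This is impossible for a recurrent point with $\cos s\ne0$. So almost every orbit in question contains a fixed point of the reflection, and is mapped to itself by the reflection. A first integral has a representative that is constant on orbits. If it is odd, it vanishes a.e.\ on these orbits.

(ii) By (i), $u=0$ over $\cB$. Elsewhere $v_1=\delta\omega\cos s+v\cdot\nabla b$. The last term integrates to zero against the invariant function $\mathbf 1_{\{\beta\in I\}}u$. Finally, $\omega u=0$ a.e.\ on $\{\beta\in O\}$, by (i) and Proposition \ref{prop}(ii).

(iii) Take $w$ from Proposition \ref{prop}(iii), and a fixed non-zero smooth $\psi:\R\to[0,1]$ supported in $(-1/2,1/2)$. Put
\[
w_I=w\,\psi(K)\,\sgn(\cos s).
\]
The product $w\psi(K)$ vanishes where $|\sin s|>3/4$. So the sign creates no jump, and $w_I\in\cJ$ has the stated gradient bound. Integrating first in $s$, we obtain from (ii)
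\[
\lambda(w_I)=\frac\delta\pi\Big(\int_\R\psi\Big)\int_M\omega w\ge\delta|I|/C .
\]
The first bound in \eqref{lower} follows from \eqref{D}. For the second, put $\varepsilon=(2+\|\nabla w_I\|)^{-1}$ and test \eqref{S} with $(1+\varepsilon w_I)^{1/2}$. This first integral has norm $1$, and its gradient has norm at most $1$.
\end{proof}

\subsection{The reductions}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds were proved in \S\ref{sec:upper}. By Remark \ref{rem:dim} we may take $d=10$.

For $n\ge1$, let $J_n=(2^{-n-1},2^{-n})$ and let $J_n'$ be its open middle third. Up to countably many points, split $J'_n$ into consecutive open intervals $I_{n,k}$ of length $2^{-k}|J_n'|$, $k\ge1$. Let $O$ be the union of the open outer thirds of all the $J_n$, and of those $I_{n,k}$ for which the $n$th Turing machine halts on input $k$.

Apply Proposition \ref{prop} once, to this set. By the Stone--Weierstrass theorem, fix a rational trigonometric polynomial $\chi_0\ge0$ with $\chi_0>2$ on $\cB$ and $\chi_0\le1/8$ on $\cK$. The field $X$, the polynomial $\chi_0$ and an integer bound for $C$ are fixed finite data, which the algorithms below may use. No effectivity is required of their construction.

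\textbf{Step I: Proof of (i).} Using Bernstein approximation, compute a rational polynomial $\eta_n$ that is non-negative on $[-1,1]$, at most $1/8$ on $J_n'$, and greater than $2$ on $[-1,1]\setminus J_n$. Let $v^{(n)}$ be the flow \eqref{v} with $\chi=\chi_0+\eta_n(\cos a)$. The map $n\mapsto v^{(n)}$ is computable.

By Lemma \ref{lem:barrier}(i), every $u\in\cJ$ vanishes for $\beta\notin J_n$. If machine $n$ halts on all inputs, then $J_n\setminus O$ is countable. Lemma \ref{lem:barrier}(ii) then gives $\lambda=0$ on $\cJ$, so $v^{(n)}$ is not maximal. If machine $n$ fails to halt on some $k$, then $v^{(n)}$ is maximal by Lemma \ref{lem:barrier}(iii) with $I=I_{n,k}$.

The set of machines that fail to halt on some input is $\Sigma^0_2$-complete \cite{So}. This proves (i). The limit of a computable sequence of verdicts defines a $\Delta_2^0$ set, so $\Xi\notin\Delta^\rA_2$.

\textbf{Step II: Proof of (ii).} Restrict to machines that ignore their input. From Lemma \ref{lem:barrier}(iii) with $I=I_{n,1}$, compute a rational $r_n\in(0,1]$ that bounds $\cD(v^{(n)})$ and $\cS(v^{(n)})$ from below if the machine does not halt. For the flow $v^{(n)}/r_n$, both limits are zero if the machine halts, and both are at least $1$ otherwise. This proves (ii), and hence $\cD\notin\Delta_1^\rA$.

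\textbf{Step III: Proof of (iii).} Let $v$ be the flow \eqref{v} with $\chi=\chi_0$. The number $\cD(v)$ is the limit of a computable decreasing sequence, so the halting problem computes it.

Conversely, suppose we are given $\cD(v)$ to any requested precision. For $\varepsilon>0$, search for $j$ with $E(\phi_j)<\cD(v)+\varepsilon^2$. By \eqref{pyth}, the trigonometric polynomial $f-\Lambda\phi_j$ is within $\varepsilon$ of $w^*$ in $\mathcal H$. We can therefore compute $\lambda_I(w^*)$ to any precision, for each $I=I_{n,k}$.

If machine $n$ halts on $k$, this number is zero by Lemma \ref{lem:barrier}(ii). Suppose it does not halt, and let $u\in\cJ$ represent $\lambda_I$ on $\cJ$. Then $u$ is the unique maximiser of $2\lambda_I(u)-\|\nabla u\|^2$ on $\cJ$. Being odd, it has zero trace on $\{\cos s=0\}$. Hence $|u|\sgn(\cos s)$ belongs to $\cJ$ and has the same norm as $u$. By Lemma \ref{lem:barrier}(ii), its value under $\lambda_I$ is at least $\lambda_I(u)$. Uniqueness gives $u\cos s\ge0$. The same lemma now yields
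\[
\lambda_I(w^*)=(u,w^*)_{\mathcal H}=\lambda(u)\ge\lambda_I(u)=\|\nabla u\|^2\ge\frac{\lambda_I(w_I)^2}{\|\nabla w_I\|^2}\ge\frac{|I|^4}{C}.
\]
Computing $\lambda_I(w^*)$ to within $|I|^4/(3C)$ thus decides whether machine $n$ halts on $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The cell problem \cite[\S2]{Z} gives $D(A)=1+A^2\|(1+A\Lambda)^{-1}f\|_{\mathcal H}^2$. Since $\Lambda$ is skew-adjoint, the inverse has norm at most $1$. Searching for $\phi_j$ with small residual $\|(1+A\Lambda)\phi_j-f\|_{\mathcal H}$ therefore computes $D(A)$ to any precision. A computable error bound tending to zero would make $\cD(v)$ computable, contrary to Theorem \ref{thm:main}(iii).
\end{proof}

\end{document}
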